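\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Normal Goods and Equilibrium Existence\\ in Networks of Free Riders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the model of Kinateder and Merlino, each player divides her wealth among a private good, a local public good, and links that give access to what others provide. They obtain an equilibrium when both goods are normal and, in addition, Engel curves are flat enough or players have identical preferences and prices. We show that normality alone suffices, at every linking cost and with arbitrary heterogeneity in wealth, prices and preferences. The condition is exact: for any preference that is not normal, there is a three-player economy, in which the other two players have linear Engel curves, with no pure Nash equilibrium. Existence survives decay in spillovers and convex linking costs. It fails with player-specific linking costs and with two-way spillovers.
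\end{abstract}

\section{Introduction}

People who need information can collect it themselves or follow someone who has collected it. Both activities use time that has other uses. Who ends up producing and who ends up following therefore depends on budgets as well as on tastes. The same holds for towns that can either build a facility or pay for access to the one next door.

\citet{KM}, henceforth KM, model these situations by adding costly links to the public good game of \citet{BBV}. They find that large contributors form a core on which the others free ride, and they use this structure to study inequality and redistribution.\footnote{The numbers of their results refer to the arXiv version of October 2021.}

Whether their game has an equilibrium is a delicate question. A player attracts links once her provision reaches the linking cost, and at that point the provisions of her followers jump. Standard fixed point theorems thus do not apply. KM assume that each Engel curve for the public good has a slope in $[0,1]$ and give two existence results. Their Proposition 2 states that there is a bound $\overline\gamma\le 1$, left unspecified, such that an equilibrium exists if the slopes of all potential core members are at most $\overline\gamma$. Their Proposition 4 drops the bound but requires identical preferences and prices. They suggest that, in general, steep Engel curves may rule out existence.

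This paper determines which preferences guarantee an equilibrium. It makes two main contributions.

First, no bound is needed. If both goods are normal, there is always an equilibrium in which indifferent players form links, and its network is a nested split graph (Proposition \ref{existence}). Hence one can take $\overline\gamma=1$, and both existence results of KM are special cases. The proof is constructive and does not use differentiability. Its key feature is that the members of the core are chosen afresh for each candidate size. This matters because the player who provides most in isolation may belong to no equilibrium core.

Second, normality cannot be relaxed for even one player. Take any preference under which one of the goods is inferior over some range of income, however short. We construct an economy with one such player and two players with linear Engel curves that has no pure Nash equilibrium (Proposition \ref{inferior}). With three or more players, normal preferences are therefore a maximal domain for existence. With two players, the exact condition is that the private good be normal.

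We also ask which features of the linking technology matter. Existence continues to hold if spillovers are discounted and the marginal cost of links increases. It can fail if linking costs differ across players by an arbitrarily small amount. It can also fail if spillovers flow both ways, even with identical players and arbitrarily flat Engel curves.

These results give normality a different role from the one it has in related models. When the public good is global \citep{BBV} or the network is fixed \citep{Allouch}, existence follows from Brouwer's theorem, and normality conditions serve to obtain uniqueness. Here normality is what delivers existence. In the endogenous network models of \citet{GG}, \citet{KM17} and \citet{AM}, demand for the public good does not respond to income, so the question we study does not arise. \citet{SG} study existence for general games on endogenous networks, but under pairwise stability rather than with the one-sided links of \citet{BG}.

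Our method borrows from several sources. Expressing each contribution as a function of total provision goes back to \citet{BBV} and is developed by \citet{CH}. \citet{AMc} identify contributors by ranking players. To raise the size of a group until it can no longer be sustained is the argument of \citet{dAJGW} for stable cartels of identical firms, and KM proceed similarly when preferences are identical. What we add is a comparison between consecutive sizes that remains valid when the ranking of players changes. The form of our converse is that of the maximal domain theorem of \citet{GS} for gross substitutes.

Section \ref{model} describes the game. Section \ref{main} characterizes its equilibria and establishes existence. Section \ref{sec:inferior} treats inferior goods, Section \ref{ext} considers other linking technologies, and Section \ref{concl} concludes. Proofs are collected in the appendix.

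\section{Model}\label{model}

The game is that of KM, with weaker regularity assumptions.

\smallskip\noindent\textbf{Players and network.} The players are $N=\{1,\dots,n\}$. Player $i$ chooses $g_{ij}\in\{0,1\}$ for each $j\ne i$, where $g_{ij}=1$ means that she links to $j$. She sponsors $\eta_i=\sum_{j\ne i}g_{ij}$ links and pays $k>0$ for each. A network has \emph{core} $C$ if every member of $C$ links to all other members and nobody links to a player outside $C$. It is a \emph{nested split graph} if, in addition, the link sets of the players outside $C$ are ordered by inclusion. These sets may be empty.

\smallskip\noindent\textbf{Consumption and payoffs.} Player $i$ also chooses a provision $x_i\ge0$ of the public good and a quantity $y_i\ge0$ of the private good. She receives spillovers $\overline x_{-i}=\sum_{j\neq i}g_{ij}x_j$ and consumes $\overline x_i=x_i+\overline x_{-i}$ of the public good. She maximizes $U_i(\overline x_i,y_i)$ subject to
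\[
x_i+p_iy_i+\eta_ik=w_i,
\]
where $w_i>0$ is her wealth and $p_i>0$. The function $U_i$ is continuous, strictly increasing and strictly quasi-concave on $\mathbb R^2_+$. We call $(U_i,p_i)$ her \emph{type}.

\smallskip\noindent\textbf{Engel curves.} For $z\ge0$, let $\gamma_i(z)$ be the unique maximizer of $U_i(X,(z-X)/p_i)$ over $X\in[0,z]$. By the maximum theorem, $\gamma_i$ is continuous. Provision in isolation is $x_i^I=\gamma_i(w_i)$. Utility is single-peaked along a budget line, so the optimal provision given any affordable set of links is
\begin{equation}\label{provision}
x_i=\max\{\gamma_i(w_i-\eta_ik+\overline x_{-i})-\overline x_{-i},\,0\}.
\end{equation}
The argument of $\gamma_i$ in \eqref{provision} is $i$'s \emph{net social income}. The public good is \emph{normal} for $i$ if $\gamma_i(z)$ is nondecreasing, and the private good is normal if $z-\gamma_i(z)$ is nondecreasing. A type is normal if both goods are.

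\begin{assumption}\label{normal}
Every player's type is normal.
\end{assumption}
For continuously differentiable Engel curves, this is KM's assumption that $\gamma_i'\in[0,1]$. We impose it only where stated.

Our examples use the \emph{linear type with share} $\alpha\in(0,1]$, for which $\gamma(z)=\alpha z$. It has $p=1$ and utility $\sqrt{\alpha\overline x}+\sqrt{(1-\alpha)y}$ if $\alpha<1$, or $(\overline x+\sqrt{1+y})^{1/2}$ if $\alpha=1$. Linear types are normal.

\smallskip\noindent\textbf{Equilibrium.} Players move simultaneously, and all equilibria are in pure strategies. A best reply is \emph{sociable} if no other best reply has a set of links that strictly contains its own. A Nash equilibrium is sociable if every player's strategy is.\footnote{This is KM's verbal definition. Their formula could also be read as requiring that a player's links include those of every other best reply. That would exclude any equilibrium in which someone links to just one of two equal contributors, as in their Figure 1(b). The equilibrium of Proposition \ref{existence} meets this stronger requirement whenever core provisions are pairwise distinct. Our non-existence results concern all Nash equilibria.}

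\section{Main Analysis}\label{main}

We first reduce the game to a system of conditions on the core. A link to $j$ adds $x_j-k$ to net social income. For $t\ge-w_i$, define
\[
b_i(t)=\gamma_i(w_i+t)-t .
\]
This is what $i$ would like to spend on provision and links together when her links add $t$ to her income. Note that $b_i(0)=x_i^I$ and $b_i\le w_i$. The private good is normal if and only if $b_i(t)$ is nonincreasing, and the public good is normal if and only if $t+b_i(t)$ is nondecreasing.

Given the provisions of the others, let
\[
A_i=\{j\ne i: x_j\ge k\},\qquad t_i=\sum_{j\in A_i}(x_j-k),\qquad d_i=b_i(t_i)-|A_i|k .
\]
Thus $d_i$ is $i$'s desired provision if she links to everyone who provides at least $k$.

\begin{lemma}\label{replies}
Player $i$ has a best reply, and the following hold.\\
(i) No best reply contains a link to a player outside $A_i$.\\
(ii) A best reply with $x_i\ge k$ links to every $j\neq i$ with $x_j>k$. If it is sociable, or if no member of $A_i$ provides exactly $k$, then it links to all of $A_i$ and $x_i=d_i$.\\
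(iii) Every best reply satisfies $\max\{d_i,0\}\le x_i\le\max\{d_i,0\}+nk$.\\
(iv) If $d_i\ge0$, the only sociable best reply is to link to $A_i$ and provide $d_i$.
\end{lemma}

A poor player may face a non-convex choice among several sets of links. By Lemma \ref{replies}, we need not solve that problem to know whether she attracts links: in a sociable best reply, $x_i\ge k$ if and only if $d_i\ge k$.

Take a possibly empty set $C$ of $m$ players with provisions $(x_i)_{i\in C}$, and let $S=\sum_{i\in C}(x_i-k)$. We say that they form a \emph{stable core} if
\begin{align}
x_i=b_i(S-x_i+k)-(m-1)k&\ge k &&\text{for all } i\in C,\label{inside}\\
b_j(S)-mk&<k &&\text{for all } j\notin C.\label{outside}
\end{align}

\begin{proposition}\label{characterization}
In every sociable Nash equilibrium, the players who provide at least $k$ form a stable core, which is a core of the network. Conversely, every stable core arises in this way from a sociable Nash equilibrium whose network is a nested split graph.
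\end{proposition}

The architecture is the one in KM's Proposition 1. The statement above adds exact conditions on provisions and does not use normality. Normality enters in the next result, our main one.

\begin{proposition}\label{existence}
If Assumption \ref{normal} holds, then for every $k>0$ and all wealth levels there is a sociable Nash equilibrium whose network is a nested split graph.
\end{proposition}

To see the idea, suppose that Engel curves are strictly increasing and unbounded, and that some player has $x_i^I\ge k$. Each level $X$ of public consumption then corresponds to one level of private spending by $i$. Let $f_i(X)$ be what remains of her wealth, or zero if nothing remains. This function is nonincreasing. In a core of size $m$ with total provision $X$, player $i$ provides $f_i(X)-(m-1)k$.

Write $f_{(r)}(X)$ for the $r$-th largest of the numbers $f_i(X)$. For each size $m$, we fill the core with the players who have the most left over, by solving
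\begin{equation}\label{topm}
X_m=\sum_{r=1}^m f_{(r)}(X_m)-m(m-1)k .
\end{equation}
Call $m$ \emph{admissible} if a solution exists and $f_{(m)}(X_m)\ge mk$, so that each member provides at least $k$. Size one is admissible.

An outsider can upset a core of admissible size $m$ only if $f_{(m+1)}(X_m)\ge(m+1)k$. In that case $m+1$ is admissible too. This is immediate if $X_{m+1}\le X_m$, since then everyone has at least as much left over as before. If $X_{m+1}>X_m$, the first $m$ terms in \eqref{topm} have not risen, and $2m$ more links must be paid for. Total provision can then rise only if
\[
f_{(m+1)}(X_{m+1})>2mk\ge(m+1)k .
\]
Hence any admissible size whose successor is not admissible yields an equilibrium. Such a size can be found by bisection, after solving about $\log_2n$ equations in one unknown. The appendix also covers Engel curves with flat parts, for which $f_i$ is set-valued.

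The argument compares ranks rather than players, and the cores of consecutive sizes need not be nested. Table \ref{example} gives an example. Player 1 is the richest and provides most in isolation. Players 2 and 3 have $b_i\equiv9$, so by \eqref{outside} they belong to every stable core. If player 1 joined them, \eqref{inside} would give her a provision of $-1$. The only stable core is thus $\{2,3\}$. A procedure that starts from the largest contributor and only adds members, as KM's does under identical preferences, cannot reach it.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$m$ & $X_m$ & $(f_1,f_2,f_3)$ at $X_m$ & Candidate core & Admissible\\ \hline
1 & 10 & $(10,9,9)$ & $\{1\}$ & yes\\
2 & 16 & $(0,9,9)$ & $\{2,3\}$ & yes\\
3 & 13 & $(1,9,9)$ & $\{1,2,3\}$ & no
\end{tabular}
\caption{Linear types with shares $(1/4,1,1)$, wealth $(40,9,9)$ and $k=1$.}\label{example}
\end{table}

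KM's policy results (their Propositions 7--9) assume that a sociable equilibrium with a non-empty network exists. By Propositions \ref{characterization} and \ref{existence}, this holds under normality as soon as two players have $x_i^I\ge k$.

\section{Inferior Goods}\label{sec:inferior}

Normality is not needed for Proposition \ref{characterization}, nor for existence when links are free. One might therefore hope to remove it from Proposition \ref{existence}, or at least to allow mild violations. The next result shows that no violation can be allowed.\footnote{Types that are not normal exist. With $p=1$, the utility $y+5\log(1+2\overline x+y)$ gives $\gamma(z)=4-z$ on $[2,4]$. Exchanging its arguments makes the private good inferior.}

\begin{proposition}\label{inferior}
Fix a type $(U,p)$. Suppose that\\
(i) the private good is not normal for this type and $n\ge2$; or\\
(ii) the public good is not normal for this type and $n\ge3$.\\
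Then, for every sufficiently small $k>0$, there is an economy with one player of type $(U,p)$ and $n-1$ players of linear types that has no Nash equilibrium.
\end{proposition}

Both constructions feature a marginal player who provides more than $k$ when nobody follows her, but less when the others do. Her followers pay for their links by cutting their own provision. In part \textit{(i)}, this lowers her net social income. Since her private good is inferior, she buys more of it and provides less.

In part \textit{(ii)}, the marginal player is normal, and the player of type $(U,p)$ is one of her two followers. When the other follower cuts provision, this player becomes poorer and demands more of the public good. The other follower then cuts provision further. We choose the latter's Engel curve so that this feedback amplifies any degree of inferiority enough to raise the followers' joint provision. That rise crowds out the marginal player.

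Three players are indeed needed in part \textit{(ii)}, and we obtain a complete classification.

\begin{corollary}\label{domain}
Let $\mathcal D$ be a set of types that contains the linear ones, and consider all $n$-player economies with types in $\mathcal D$, arbitrary wealth levels and arbitrary $k>0$.\\
(i) For $n\ge3$, all of them have a Nash equilibrium if and only if every type in $\mathcal D$ is normal.\\
(ii) For $n=2$, all of them have a Nash equilibrium if and only if the private good is normal for every type in $\mathcal D$.\\
The same statements hold for sociable Nash equilibria.
\end{corollary}

\section{Robustness and Extensions}\label{ext}

Second-hand information may be worth less than one's own, and each additional source may be harder to follow. Suppose then that spillovers are $\overline x_{-i}=\delta\sum_{j\ne i}g_{ij}x_j$ with $\delta\in(0,1]$, and that $\eta$ links cost
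\[
K(\eta)=\kappa_1+\dots+\kappa_\eta,\qquad 0<\kappa_1\le\kappa_2\le\cdots .
\]
The benchmark has $\delta=1$ and $\kappa_l=k$ for all $l\ge1$.

\begin{proposition}\label{general}
If Assumption \ref{normal} holds, then for all such $\delta$ and $K$ there is a sociable Nash equilibrium whose network is a nested split graph.
\end{proposition}

Our argument uses two other features of the model: all players face the same linking technology, and players outside the core do not affect those inside. Neither can be dropped.

\begin{proposition}\label{limits}
Neither of the following three-player games has a Nash equilibrium.\\
(i) All players are linear with share $1$, and player $i$ pays $k_i$ per link, where $0<\varepsilon<k$ and
\[
(k_1,k_2,k_3)=(k,\,k+4\varepsilon,\,k+2\varepsilon),\qquad w=(3k+3\varepsilon,\,2k+5\varepsilon,\,2k+5\varepsilon).
\]
(ii) Each link costs its sponsor $k$, and spillovers flow both ways: $\overline x_{-i}=\sum_{j\ne i}\max\{g_{ij},g_{ji}\}x_j$. All players are linear with the same share $\alpha\in(0,1/2)$ and have the same wealth $w$, with $k<\alpha w<2k$.
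\end{proposition}

In part \textit{(i)}, players disagree about who is worth following, and this creates a cycle in which each link undoes the next. In part \textit{(ii)}, the followers of a hub provide a little themselves, which crowds the hub out until she is not worth following. This cannot happen in the star of \citet{GG} in which the hub provides everything, since without income effects her followers provide nothing.

\section{Conclusions}\label{concl}

When players pay from a limited budget to free ride on one another, an equilibrium exists whenever both goods are normal. The steepness of Engel curves and the diversity of preferences are irrelevant. With three or more players, no larger class of types carries the same guarantee.

We have not studied whether players who adjust their strategies one at a time reach an equilibrium. Nor have we found conditions for existence with two-way spillovers. By Proposition \ref{limits}, a positive bound on the slope of Engel curves that is independent of wealth and the linking cost will not be enough there.

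\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix: Proofs}

\pf{Lemma \ref{replies}} There are finitely many affordable sets of links, and each leaves a compact set of choices. So a best reply exists.

Dropping a link to $j$ and raising provision by $k$ changes $\overline x_i$ by $k-x_j$ and leaves $y_i$ unchanged. This gives \textit{(i)}. If $x_i\ge k$ and $i$ does not link to $j$, the reverse exchange is feasible and changes $\overline x_i$ by $x_j-k$. This gives the claims about links in \textit{(ii)}. By \eqref{provision}, a best reply that links to all of $A_i$ has provision $\max\{d_i,0\}$, which completes \textit{(ii)}.

Every strategy satisfies $\overline x_i+p_iy_i=w_i+\sum_{j\ne i}g_{ij}(x_j-k)\le w_i+t_i$. If $d_i\ge0$, linking to $A_i$ and providing $d_i$ is feasible and yields the unique best bundle among those that cost at most $w_i+t_i$. With \textit{(i)}, this proves \textit{(iv)}. Moreover, every best reply then has $\overline x_i=\gamma_i(w_i+t_i)$ and, by \textit{(i)}, spillovers of at most $t_i+|A_i|k$. Hence $x_i\ge d_i$, which gives the lower bound in \textit{(iii)}.

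For the upper bound, start from any best reply. As long as provision is at least $k$ and some member of $A_i$ is not linked, exchange $k$ units of provision for that link. Each exchange yields another best reply. After at most $n-1$ exchanges, provision is below $k$ or equal to $\max\{d_i,0\}$. \done

\pf{Proposition \ref{characterization}} In a sociable equilibrium, let $C=\{i:x_i\ge k\}$. By Lemma \ref{replies}\textit{(i)}, nobody links outside $C$. By Lemma \ref{replies}\textit{(ii)}, each $i\in C$ links to $C\setminus\{i\}$ and provides $d_i$, which is \eqref{inside}. For $j\notin C$, Lemma \ref{replies}\textit{(iii)} gives $d_j\le x_j<k$, which is \eqref{outside}.

Conversely, take a stable core and list its members in a fixed order of nonincreasing provision. Let them link to each other and to nobody else. For each $j\notin C$, suppose for the moment that the other outsiders provide nothing, and select a best reply with the largest number $l$ of links. Redirecting these links to the first $l$ members of the list does not lower spillovers, so we may assume that they go there. This best reply is sociable. Since $d_j<k$, Lemma \ref{replies}\textit{(ii)} gives $x_j<k$.

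Now combine these strategies. By Lemma \ref{replies}\textit{(i)}, a player's set of best replies depends only on which other players provide at least $k$ and on how much they provide. So every outsider still plays a sociable best reply. Every member of $C$ does so by \eqref{inside} and Lemma \ref{replies}\textit{(iv)}. The outsiders' link sets are nested by construction. \done

\bigskip
The next lemma is the central step. We state it for the technology of Section \ref{ext}, so that it serves for both Propositions \ref{existence} and \ref{general}. Put $\kappa_0=K(0)=0$ and, for $m\ge1$ and $Z\ge0$,
\[
\tau_m=K(m-1)+\frac{\kappa_{m-1}}{\delta},\qquad
F_i(Z)=\bigl\{v\in[0,w_i]:\ v=\max\{0,b_i(Z-\delta v)\}\bigr\}.
\]
In the benchmark, $\tau_m=mk$ for $m\ge2$, and $F_i$ is the set-valued version of $f_i$. Under Assumption \ref{normal},
\begin{equation}\label{compare}
u\in F_i(Z)\ \text{ and }\ b_i(t)>u\quad\Longrightarrow\quad t+b_i(t)\le Z+(1-\delta)u .
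\end{equation}
Indeed, $b_i(t)>u\ge b_i(Z-\delta u)$ forces $t<Z-\delta u$, because $b_i$ is nonincreasing. As $t+b_i(t)$ is nondecreasing, it is at most $Z-\delta u+b_i(Z-\delta u)\le Z+(1-\delta)u$.

\begin{lemma}\label{key}
If Assumption \ref{normal} holds, there are $m\in\{1,\dots,n\}$, $Z\ge0$ and $v_i\in F_i(Z)$ for $i\in N$ such that, after relabeling the players so that $v_1\ge\dots\ge v_n$,
\begin{equation}\label{keyeq}
Z=\delta\sum_{i=1}^m v_i-\bigl(1+\delta(m-1)\bigr)K(m-1),\qquad v_m\ge\tau_m,\qquad v_j<\tau_{m+1}\ \text{ for all } j>m .
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{key}.} \textit{Step 1: the sets $F_i(Z)$.} The function $v\mapsto\min\{v,\,v-b_i(Z-\delta v)\}$ is continuous on $[0,w_i]$. It is nondecreasing because
\[
v-b_i(Z-\delta v)=Z+(1-\delta)v-\gamma_i(w_i+Z-\delta v).
\]
It is nonpositive at $0$ and nonnegative at $w_i$. Its zero set $F_i(Z)$ is therefore a non-empty interval $[f_i^-(Z),f_i^+(Z)]$. The graph of $F_i$ is closed, so $f_i^+$ is upper semicontinuous and $f_i^-$ is lower semicontinuous.

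Suppose $u\in F_i(Z)$, $v\in F_i(Z')$ and $v>u$. Then $v=b_i(Z'-\delta v)$, and \eqref{compare} gives $Z'+(1-\delta)v\le Z+(1-\delta)u$. Hence $Z'\le Z$. In other words, $f_i^+(Z')\le f_i^-(Z)$ whenever $Z'>Z$.

\step{Step 2: a candidate for each size.} Order the points $P=(Z,\theta)\in[0,\infty)\times[0,1]$ lexicographically, and set
\[
v_i(P)=(1-\theta)f_i^+(Z)+\theta f_i^-(Z)\in F_i(Z).
\]
By Step 1, each $v_i(P)$ is nonincreasing in $P$. The same is then true of $v_{(r)}(P)$, the $r$-th largest of these numbers, and of
\[
H_m(P)=\delta\sum_{r=1}^m v_{(r)}(P)-\bigl(1+\delta(m-1)\bigr)K(m-1)-Z .
\]
We claim that $H_m$ has a zero if $H_m(0,0)\ge0$. The sum of the $m$ largest coordinates of a vector is continuous and nondecreasing in each coordinate. By semicontinuity, the sets $\{Z:H_m(Z,0)\ge0\}$ and $\{Z:H_m(Z,1)\le0\}$ are thus closed. The first contains $0$ and the second contains all large $Z$. They cover $[0,\infty)$ because $H_m(Z,0)\ge H_m(Z,1)$. By connectedness they share a point $Z$, and the intermediate value theorem in $\theta$ proves the claim.

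\step{Step 3: comparing consecutive sizes.} Call $m$ admissible if $H_m$ has a zero $P$ with $v_{(m)}(P)\ge\tau_m$. Size $1$ is admissible, since $H_1(0,0)\ge0$ and $\tau_1=0$. Choose an admissible $m$ such that $m=n$ or $m+1$ is not admissible, and let $P$ be a corresponding zero. The first two conditions in \eqref{keyeq} hold at $P$. Suppose the third fails, so that $m<n$ and $v_{(m+1)}(P)\ge\tau_{m+1}$. Then $v_{(m+1)}(0,0)\ge\tau_{m+1}$ as well. Using $K(m)\le m\kappa_m$,
\[
H_{m+1}(0,0)\ge\delta(m+1)\tau_{m+1}-(1+\delta m)K(m)=(m+1)\kappa_m-(1-\delta)K(m)\ge0 .
\]
So $H_{m+1}$ has a zero $P'$. If $P'\le P$, then $v_{(m+1)}(P')\ge v_{(m+1)}(P)\ge\tau_{m+1}$. If $P'>P$, then $H_m(P')\le0$, and
\begin{align*}
0\le H_{m+1}(P')-H_m(P')&=\delta v_{(m+1)}(P')-\delta K(m)-\bigl(1+\delta(m-1)\bigr)\kappa_m\\
&\le\delta\bigl(v_{(m+1)}(P')-\tau_{m+1}\bigr).
\end{align*}
In both cases $m+1$ is admissible, a contradiction. \done

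\pf{Proposition \ref{existence}} By Proposition \ref{characterization}, it suffices to find a stable core. If $x_i^I<k$ for all $i$, the empty set is one. Otherwise, apply Lemma \ref{key} with $\delta=1$ and $K(\eta)=\eta k$. Let $C=\{1,\dots,m\}$ and $x_i=v_i-(m-1)k$ for $i\in C$. By \eqref{keyeq}, $\sum_{i\in C}x_i=Z$, so $S=Z-mk$.

If $m\ge2$, then $v_m\ge mk$ gives $x_i\ge k$ for all $i\in C$. If $m=1$, then $x_1=Z=v_1\ge v_j$ for every $j$. As $t+b_j(t)$ is nondecreasing,
\[
x_j^I=b_j(0)\le Z-v_j+b_j(Z-v_j)\le Z .
\]
Thus $x_1\ge\max_jx_j^I\ge k$. In either case, each $i\in C$ has $v_i>0$, so $v_i=b_i(Z-v_i)$. Since $Z-v_i=S-x_i+k$, condition \eqref{inside} holds.

If some $j\notin C$ violated \eqref{outside}, then $b_j(S)\ge(m+1)k>v_j$. By \eqref{compare}, $S+b_j(S)\le Z$, that is, $b_j(S)\le mk$. This is a contradiction. \done

\pf{Proposition \ref{inferior}} A player with wealth below $k$ neither sponsors nor receives links in equilibrium. Adding such players does not create an equilibrium, so we may take $n=2$ in \textit{(i)} and $n=3$ in \textit{(ii)}. In both parts, player 2 has type $(U,p)$, with Engel curve $\gamma$.

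We use the following fact twice. If a continuous function $\phi$ on $[0,\infty)$ is not nondecreasing, there are $0\le\underline z<z_0<\overline z$ with
\begin{equation}\label{crossing}
\phi(\underline z)>\phi(z_0)>\phi(z)\qquad\text{for all } z\in(z_0,\overline z].
\end{equation}
To see this, take $\underline z<\overline z$ with $\phi(\underline z)>\phi(\overline z)$, and let $z_0$ be the last point between them at which $\phi$ equals the average of these two values.

\medskip\noindent\textbf{Part \textit{(i)}.} Apply \eqref{crossing} to $e(z)=z-\gamma(z)$. Then $e(z_0)<e(\underline z)\le\underline z<z_0$, so $\gamma(z_0)>0$. Take any $k\le\min\{\overline z-z_0,\gamma(z_0)/2\}$, and choose $c$ with $e(z_0+k)<c<e(z_0)$. Let player 1 be linear with share $1$, and set
\[
w_1=z_0-c>\gamma(z_0)\ge2k,\qquad w_2=2k+c .
\]
In an equilibrium, \eqref{provision} gives $x_1=w_1-g_{12}k>k$. Since $b_2(t)=w_2-e(w_2+t)$,
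\[
d_2=k+c-e\bigl(z_0+(1-g_{12})k\bigr).
\]
If $g_{12}=1$, then $d_2<k$. So $x_2<k$ by Lemma \ref{replies}\textit{(ii)}, and the link violates Lemma \ref{replies}\textit{(i)}. If $g_{12}=0$, then $d_2>k$. So $x_2>k$ by Lemma \ref{replies}\textit{(iii)}, and the absence of the link violates Lemma \ref{replies}\textit{(ii)}.

\medskip\noindent\textbf{Part \textit{(ii)}.} \textit{Step 1: players 1 and 2.} Consider the set of $\mu\ge0$ for which $z+\mu\gamma(z)$ is nondecreasing in $z$. It is closed and contains $0$. It is bounded because $\gamma$ is not nondecreasing. Let $\mu^*$ be its maximum, and put
\[
\lambda=\max\{\mu^*-\tfrac12,0\},\qquad\psi(z)=z+\lambda\gamma(z).
\]
If $\lambda=0$, then $\psi$ is the identity. Otherwise it is a convex combination of $z$ and $z+\mu^*\gamma(z)$ with positive weight on the former. In both cases, $\psi$ is a strictly increasing continuous bijection of $[0,\infty)$.

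Since $\lambda+1>\mu^*$, the function $\psi+\gamma$ is not nondecreasing. Apply \eqref{crossing} to it and write $G=\gamma(z_0)$. For all small $k>0$, the point $z_k=\psi^{-1}(\psi(z_0)+k)$ lies in $(z_0,\overline z]$, and therefore
\begin{equation}\label{gap}
\gamma(z_k)<G-k .
\end{equation}
In particular, $0<G\le z_0$. Let player 1 be linear with share $1/(1+\lambda)$. With $W=(\lambda+\frac12)G$, set
\[
w_1=W+3k,\qquad w_2=z_0-G/2,\qquad\text{so that}\qquad W+w_2=\psi(z_0).
\]
Player 3 is chosen in Step 4 and will have $w_3\le4k$.

\step{Step 2: for all small $k$ and any player 3 with $w_3\le4k$, every equilibrium has $x_1,x_2>k$.} Otherwise there is a sequence of such economies and equilibria along which $k\to0$ and $(x_1,x_2)\to(\xi_1,\xi_2)$, with $\min\{\xi_1,\xi_2\}=0$. As $x_3\to0$, we have $t_1\to\xi_2$ and $t_2\to\xi_1$. Lemma \ref{replies}\textit{(iii)} yields
\[
\xi_1=\max\Bigl\{0,\frac{W-\lambda\xi_2}{1+\lambda}\Bigr\},\qquad\xi_2=\max\{0,\gamma(w_2+\xi_1)-\xi_1\}.
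\]
If $\xi_1=0$, then $W\le\lambda\xi_2=\lambda\gamma(w_2)$. Thus $\psi(w_2)\ge\psi(z_0)$, contrary to $w_2<z_0$. If $\xi_2=0$, then $\xi_1=W/(1+\lambda)\ge G/2$ and $\gamma(w_2+\xi_1)\le\xi_1$. Thus $\psi(w_2+\xi_1)\le w_2+W=\psi(z_0)$, which gives $\xi_1\le G/2$. Hence $\xi_1=G/2$ and $G=\gamma(w_2+\xi_1)\le G/2$, again a contradiction.

Fix $k<G/3$ small enough for \eqref{gap} and this step to apply.

\step{Step 3: the joint provision of players 1 and 2.} In an equilibrium, players 1 and 2 link to each other, by Step 2 and Lemma \ref{replies}\textit{(ii)}. Both link to 3 if $x_3>k$, and neither does if $x_3<k$. Put
\[
S=x_1+x_2-2k>0,\qquad\sigma=\max\{x_3-k,0\}.
\]
In all cases, including $x_3=k$, we have $g_{i3}x_3=\sigma+g_{i3}k$ for $i=1,2$. Hence $\overline x_i=S+\sigma+(2+g_{i3})k$.

Both players provide positive amounts, so by \eqref{provision} both consume on their Engel curves. Player 1 thus spends $\lambda\overline x_1$ on the private good, and $x_1=w_1-(1+g_{13})k-\lambda\overline x_1$. Player 2 has net social income $z=w_2+x_1-k+\sigma$, and $\overline x_2=\gamma(z)$. Substituting $\overline x_1=\gamma(z)+(g_{13}-g_{23})k$, we obtain
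\begin{equation}\label{system}
\begin{aligned}
\psi(z)&=\psi(z_0)+\sigma+(1-g_{13})k-\lambda(g_{13}-g_{23})k,\\
S&=\gamma(z)-\sigma-(2+g_{23})k .
\end{aligned}
\end{equation}
As $\psi$ is injective, $(\sigma,g_{13},g_{23})$ determines $S$, whatever the type and wealth of player 3. There are three cases.
\begin{itemize}
\item If $x_3<k$, then $S=S_0:=\gamma(z_k)-2k$. By \eqref{gap}, $S_0<G-3k$.
\item If $x_3=k$, then $S$ lies in the set $E$ of at most four values given by \eqref{system} with $\sigma=0$.
\item If $x_3>k$, then $S=R(\sigma):=\gamma\bigl(\psi^{-1}(\psi(z_0)+\sigma)\bigr)-\sigma-3k$. The function $R$ is continuous, and $R(0)=G-3k$.
\end{itemize}

\step{Step 4: player 3.} Choose $S^*\notin E$ with $\max\{S_0,0\}<S^*<G-3k$. Choose $\overline\sigma>0$ such that $R>S^*$ on $[0,\overline\sigma]$. Let player 3 be linear, with a share $\beta<1$ so close to $1$ that
\[
(1-\beta)S^*\le\overline\sigma\qquad\text{and}\qquad w_3:=\frac{3k+(1-\beta)S^*}{\beta}\le4k .
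\]
In an equilibrium, $A_3=\{1,2\}$ and
\[
d_3=\beta w_3-(1-\beta)S-2k=k+(1-\beta)(S^*-S).
\]
By Lemma \ref{replies}, $x_3\ge d_3$, with equality if $x_3\ge k$. If $x_3<k$, then $S=S_0<S^*$, so $x_3\ge d_3>k$. If $x_3=k$, then $S=S^*$, although $S\in E$. If $x_3>k$, then $0<\sigma=(1-\beta)(S^*-S)\le\overline\sigma$, which gives both $S<S^*$ and $S=R(\sigma)>S^*$. Each case is contradictory. \done

\pf{Corollary \ref{domain}} Necessity follows from Proposition \ref{inferior}, and sufficiency in \textit{(i)} from Proposition \ref{existence}. For sufficiency in \textit{(ii)}, let $b_1$ and $b_2$ be nonincreasing, and suppose that there is no stable core of size $0$ or $1$. Then some player, say 1, has $b_1(0)\ge k$. The set $\{1\}$ with $x_1=b_1(0)$ satisfies \eqref{inside}, so it violates \eqref{outside}: $b_2(b_1(0)-k)\ge2k$. Hence $b_2(0)\ge2k$. The same reasoning applied to $\{2\}$ gives $b_1(0)\ge b_1(b_2(0)-k)\ge2k$.

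It follows that $(s_1,s_2)\mapsto(b_1(s_2)-2k,\,b_2(s_1)-2k)$ maps $[0,b_1(0)-2k]\times[0,b_2(0)-2k]$ continuously into itself. By Brouwer's theorem it has a fixed point. The provisions $x_i=s_i+k$ make $\{1,2\}$ a stable core, and Proposition \ref{characterization} applies. \done

\pf{Proposition \ref{general}} Take $m$, $Z$ and $v$ from Lemma \ref{key}. Let the members of $C=\{1,\dots,m\}$ link to each other and provide $x_i=v_i-K(m-1)$. Write $T=\sum_{i\in C}x_i$. By \eqref{keyeq},
\[
x_1\ge\dots\ge x_m\ge\kappa_{m-1}/\delta,\qquad Z=\delta T-(1-\delta)K(m-1).
\]
The links of $i\in C$ add $\delta(T-x_i)-K(m-1)=Z-\delta v_i$ to her income. Moreover, $v_i=b_i(Z-\delta v_i)$. For $m\ge2$ this holds because $v_i>0$, and for $m=1$ because $Z-\delta v_1=0$ and $b_1(0)\ge0$. So $i$ consumes the best bundle that her net social income can buy.

For each $j\notin C$, consider the strategies whose set of links is $\{1,\dots,l\}$ for some $l\in\{0,\dots,m\}$. Among the best of these, assign her one with the largest $l$. We claim that
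\begin{equation}\label{small}
x_j\le x_m\qquad\text{and}\qquad\delta x_j<\kappa_m .
\end{equation}
We use two observations. First, if $l<m$, then
\begin{equation}\label{either}
x_j<\kappa_{l+1}\qquad\text{or}\qquad\delta x_{l+1}<\kappa_{l+1}.
\end{equation}
Otherwise $j$ could exchange $\kappa_{l+1}$ units of provision for a link to $l+1$ without loss. Second, if $x_j>0$, the analogue of \eqref{provision} gives $x_j+K(l)=b_j(t)$ and $\overline x_j=t+b_j(t)$, where $t=\overline x_{-j}-K(l)$. By \eqref{compare},
\begin{equation}\label{cap}
x_j>0\ \text{ and }\ x_j+K(l)>v_j\quad\Longrightarrow\quad\overline x_j\le Z+(1-\delta)v_j .
\end{equation}

\step{Case $l\le m-2$.} Here $\delta x_{l+1}\ge\kappa_{m-1}\ge\kappa_{l+1}$. So \eqref{either} gives $x_j<\kappa_{m-1}\le\min\{x_m,\kappa_m\}$.

\step{Case $l=m-1$.} If $x_j>x_m$, then $x_j+K(l)>v_m\ge v_j$, and \eqref{cap} gives
\[
\delta(T-x_m)+x_j\le Z+(1-\delta)v_m=\delta T+(1-\delta)x_m .
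\]
This says $x_j\le x_m$, a contradiction. So $x_j\le x_m$, and $\delta x_j\le\min\{x_j,\delta x_m\}<\kappa_m$ by \eqref{either}.

\step{Case $l=m$.} Here $\delta x_m\ge\kappa_m$, or else $j$ would gain by replacing her last link with own provision. If $\delta x_j\ge\kappa_m$, then $x_j+K(m)\ge\tau_{m+1}>v_j$, and \eqref{cap} gives
\[
\delta T+x_j\le Z+(1-\delta)\bigl(x_j+K(m)\bigr)=\delta T+(1-\delta)(x_j+\kappa_m).
\]
This says $\delta x_j\le(1-\delta)\kappa_m$, a contradiction. So $\delta x_j<\kappa_m\le\delta x_m$, and \eqref{small} is proved.

\smallskip
It remains to check all deviations. For $i\in C$, each other member of $C$ yields spillovers of at least $\kappa_{m-1}$. By \eqref{small}, each outsider yields less than $\kappa_m$ and no more than any member. So $i$'s links maximize her net social income, and any set of $m$ or more links gives strictly less. She therefore plays a sociable best reply.

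For $j\notin C$, any set of more than $m$ links includes a link to an outsider. By \eqref{small}, she strictly gains by replacing it with own provision. Among sets of $l\le m$ links, $\{1,\dots,l\}$ yields the largest spillovers. So her assigned strategy is a best reply, and no best reply has more links. The network is a nested split graph by construction. \done

\pf{Proposition \ref{limits}} \textit{(i)} Lemma \ref{replies} holds for player $i$ with $k_i$ in place of $k$, and \eqref{provision} gives $x_i=w_i-\eta_ik_i$. Consider an equilibrium. Player 1 has at most two links, and player 2 can afford only one. So $x_1\ge k+3\varepsilon>k_3$ and $x_2\ge k+\varepsilon>k_1$. By Lemma \ref{replies}\textit{(ii)}, player 1 links to 2. With fewer than two links, player 3 provides at least $k+3\varepsilon>k_3$, so she links to every player who provides more than $k_3$. In particular she links to 1. Then $x_3\le k+3\varepsilon<k_2$, and player 2 does not link to 3. Hence
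\[
x_1=2k+3\varepsilon-g_{13}k,\quad x_2=2k+5\varepsilon-g_{21}(k+4\varepsilon),\quad x_3=k+3\varepsilon-g_{32}(k+2\varepsilon).
\]
Each player $i$ provides at least $k_i$ if she does not form her remaining link. By Lemma \ref{replies}, she forms it if its target provides more than $k_i$, and not if its target provides less. Comparing $x_1$ with $k_2$, $x_2$ with $k_3$ and $x_3$ with $k_1$ gives
\[
g_{21}=1-g_{13},\qquad g_{32}=1-g_{21},\qquad g_{13}=1-g_{32}.
\]
These equations have no solution in $\{0,1\}^3$.

\smallskip\noindent\textit{(ii)} Put $a=\alpha w-k\in(0,k)$ and $\rho=1-\alpha\in(1/2,1)$. Consider an equilibrium, and call a player a hub if she provides at least $k$. As in Lemma \ref{replies}\textit{(i)}, only hubs receive links. So $\overline x_{-i}\ge\eta_ik$, and \eqref{provision} gives
\[
x_i=\max\{0,\alpha(w-\eta_ik)-\rho\overline x_{-i}\}\le\max\{0,k+a-\eta_ik\}.
\]
A player who sponsors a link thus provides at most $a<k$, and hubs sponsor no links. Every other player sponsors a link, since otherwise she would be isolated and provide $k+a$. In particular, there is a hub.

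Suppose there are at least two hubs. They are not adjacent, so each provides exactly $k$, or another hub would gain by linking to her. Each must then receive spillovers $a/\rho>a$. This is impossible, as there is at most one other player and she provides at most $a$.

So there is a single hub, and both other players link to her. She provides $k+s$ with $s\in[0,a]$. Each follower then provides $a-\rho s$, and the hub's best reply requires
\[
a-2\rho(a-\rho s)-s=0 .
\]
The left side is affine in $s$. It equals $a(1-2\rho)<0$ at $s=0$ and $-2\rho(1-\rho)a<0$ at $s=a$. Hence it has no zero in $[0,a]$. \done

\end{document}
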